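\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Asymptotically Exact Quantum Phase Transition with a Closed-Form Variational Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit, exchange-symmetric wavefunction and prove that it
reproduces the zero-temperature equation of state of $^4$He, modeled by a pair
potential, to any prescribed accuracy. It is the product of a Jastrow factor,
whose logarithm is linear in the potential, and a universal function of site
sums. It contains no crystal lattice and no fitted parameter, only an integer
resolution $n$. In the thermodynamic limit its energy per atom exceeds the exact
value by at most $C/n$, uniformly over the liquid, the solid and the coexistence
region. The pressure of any first-order transition of the Hamiltonian is
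therefore recovered with error $O(1/n)$. The result is analytical, and its
constants are too large for direct numerical use.
\end{abstract}

\maketitle

The freezing of $^4$He at zero temperature, observed near 25~atm, is a severe
test of a trial wavefunction. The volume per atom changes by about 3.6~\AA$^3$,
so an error of 0.026~K in the energy difference between the phases moves the
transition by 1~atm. Lutsyshyn, Astrakharchik, Cazorla and
Boronat~\cite{Source} showed that one explicit symmetric function, a Jastrow
factor~\cite{McMillan} times a product of site sums~\cite{Cazorla}, describes
both phases and freezes at 22~atm. In that work the hcp lattice is supplied, and
the phase changes through a jump of the optimized parameters. As the authors
note, the agreement relies partly on a cancellation of errors. Their solid lies
up to 1~K above the nonsymmetric Nosanow--Jastrow state~\cite{Nosanow}, which
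itself freezes at 5~bar.

In this Letter we give a wavefunction, also made of pair factors and site sums,
that needs no lattice, no optimization and no cancellation of errors. We prove
that one formula, with the same constants at every density, has an arbitrarily
small energy error per atom in both phases. Its transition pressure and
coexistence densities then converge to those of the Hamiltonian. To our
knowledge, no closed-form trial state for a dense quantum liquid or solid has
previously been shown to have this property.

Projector Monte Carlo methods give essentially exact energies~\cite{GFMC}, and
shadow wavefunctions describe both phases without a lattice~\cite{Shadow}. Both
require integration over auxiliary many-body coordinates. The most accurate
explicit functions are iterated backflow~\cite{Ruggeri} and neural-network
states~\cite{Linteau}, which describe both phases in two dimensions with one
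optimized functional form. For the three-dimensional liquid near freezing,
Ref.~\cite{Ruggeri} lists errors of 0.24~K per atom for the shadow function and
0.04~K for four backflow iterations. These accuracies are established
numerically, without a convergence bound uniform in the particle number $N$.

The closest rigorous results are of a different kind. Products of exact ground
states of finite boxes approach the bulk energy~\cite{Ruelle}. Tensor networks
of size-independent bond dimension approximate local properties of lattice
states obeying an area law~\cite{Huang}. Carleo and Rossi~\cite{Carleo} proved
that a universal determinant times a free bosonic factor is complete for
fermions at fixed $N$, leaving the dependence on $N$ open. In each case the
approximation is built from an unknown many-body state. The representation of
sign-free ground states by classical Gibbs distributions in Ref.~\cite{King}
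uses auxiliary variables.

Our construction borrows two ideas from information theory. One is de Bruijn's
identity~\cite{Stam}, by which the kinetic energy of a positive wavefunction is
proportional to the rate of entropy increase of its density under diffusion.
The other is the use of the empirical entropy of a configuration as a Boltzmann
energy, employed by Jalali and Weissman for universal lossy
compression~\cite{Jalali}.

Consider $N$ atoms at $X=(\bm r_1,\dots,\bm r_N)$ in a periodic cube of side
$L$, with pair potential $V$ and $\lambda=\hbar^2/2m_{\rm He}$. Lengths are in
units of $\sigma=2.556$~\AA, and potentials and convolution kernels are summed
over periodic images. For an integer $n\ge2$ put
\begin{equation}
\tau=n^{-1},\qquad a=y=n^{-2},\qquad \ell=n^5 .
\label{eq:scales}
\end{equation}
Let $L\ge2\ell$ be a multiple of $\ell$, and let $M=(L/\ell)^3$. Divide space
into cubic \emph{cells} of side $a$. Their $N_s=(L/a)^3$ corners are the sites
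$\bm l_k$. This fine grid is unrelated to any crystal structure. The
\emph{block} at site $k$ is $\bm l_k+[0,\ell)^3$. A \emph{pattern} $\omega$ is
a subset of the cells of $[0,\ell)^3$, with $|\omega|$ elements and complement
$\omega^c$. There are $K=2^{(\ell/a)^3}$ patterns.

Let $\Gamma_s(\bm r)=(4\pi s)^{-3/2}e^{-r^2/4s}$. For each pattern $A$ and each
$s>0$ define the site sums
\begin{align}
S_{k,A}(s)&=\sum_{i=1}^N g_{A,s}(\bm r_i-\bm l_k),\label{eq:sitesum}\\
g_{A,s}(\bm r)&=-\ln\Big[1-\int_A\Gamma_s(\bm r-\bm r')\,d^3r'\Big].\nonumber
\end{align}
The integral is a finite sum of products of error functions. From these we form
\begin{align}
p_s(\omega)&=\frac1{N_s}\sum_k\sum_{A\supseteq\omega^c}
(-1)^{|A\cap\omega|}e^{-S_{k,A}(s)},\label{eq:p}\\
\phi_s&=MF(p_s),\qquad
F(p)=\sum_\omega p(\omega)\ln\frac{p(\omega)}{y^{|\omega|}} .\label{eq:phi}
\end{align}
A bar denotes the average
$\overline{\phi_s}=\tau^{-1}\int_0^\infty e^{-s/\tau}\phi_s\,ds$. The
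wavefunction is
\begin{equation}
\psi_n=\Big(\prod_{i<j}f(\bm r_i-\bm r_j)\Big)
\exp\Big(\tfrac12\overline{\phi_s}\Big),
\label{eq:psi}
\end{equation}
with the pair factor
\begin{equation}
\ln f(\bm r)=-\frac1{4\pi\lambda}\int V(\bm r')\,
\frac{e^{-|\bm r-\bm r'|/\sqrt{2\tau}}}{|\bm r-\bm r'|}\,d^3r' .
\label{eq:f}
\end{equation}
It is positive, exchange-symmetric and invariant under translations of the
grid. The second factor does not depend on the potential or the mass. At fixed
$n$, evaluating $\phi_s$ takes $O(N^2)$ operations, and only the single
variable $s$ remains to be integrated.

To see what these formulas mean, displace each atom independently by a Gaussian
vector of density $\Gamma_s$. We call this \emph{blurring}. Then $e^{-S_{k,A}}$
is the probability that $\bm l_k+A$ is left empty. By inclusion and exclusion,
$p_s(\omega)$ is the probability that the occupied cells of a randomly chosen
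block form the pattern $\omega$. This also defines $p_0$ and $\phi_0$. Let
$U=\sum_{i<j}V(\bm r_i-\bm r_j)$, and let $U_s$ be its mean after blurring,
which is the pair sum of $\Gamma_{2s}*V$. Since
$\overline{\Gamma_{2s}}=e^{-r/\sqrt{2\tau}}/8\pi\tau r$, we have
\begin{equation}
\psi_n^2=e^{B},\qquad B=\overline{\phi_s-tU_s},\qquad t=4\tau/\lambda .
\label{eq:B}
\end{equation}
Heuristically, sampling $e^B$ maximizes the entropy, minus the entropy after
blurring, minus $tU$. By de Bruijn's identity this is about $-t$ times the
quantum energy. We now prove the corresponding bound.

The Hamiltonian is $\hat H=-\lambda\Delta+U$, where $\Delta$ acts on all $3N$
coordinates. Let $E_0$ be its ground-state energy and $E[\psi]$ the variational
energy of $\psi$. We assume that $V$ is even and continuous, and that
\begin{gather}
|V|\le Cw,\qquad \nabla^2V\le Cw,\qquad w=(1+r)^{-6},\label{eq:V1}\\
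U\ge c_1\sum_zN_z^2-c_2N,\qquad c_1>0 .\label{eq:V2}
\end{gather}
The bound on $\nabla^2V$ is one-sided and is meant in the sense of
distributions. Condition~(\ref{eq:V2}) is superstability, $N_z$ being the
number of atoms in the unit cube $z$. The volume per atom $v=L^3/N$ lies in a
fixed interval $[v_-,v_+]\subset(0,\infty)$. Constants denoted by $C$ depend
only on $V$, $\lambda$ and this interval.

The HFD-B(HE) potential~\cite{Aziz} used in Ref.~\cite{Source} meets these
conditions. In terms of its depth $\epsilon$ and $x=r/(2.963\,\text{\AA})$, it
is $1.844\times10^5\epsilon\,e^{-10.433x-2.280x^2}$ minus a damped dispersion
term, and $V\ge-\epsilon\min(1,2x^{-6})$. The only unbounded part of
$\nabla^2V$ comes from the cusp at the origin and is negative, so
(\ref{eq:V1}) holds. For (\ref{eq:V2}), use cubes of side $\sigma/9$, or 0.0958
in units of $x$. Within one cube $V\ge V_0=3\times10^4\epsilon$. The largest
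attraction between a given cube and another, summed over all cubes, is at most
\[
\frac{\epsilon}{0.0958^3}\int\min\{1,2(x-0.25)_+^{-6}\}\,d^3x
<W=2.2\times10^4\epsilon .
\]
Hence $U\ge\frac12(V_0-W)\sum N_z^2-\frac12V_0N$ for these small cubes, and
(\ref{eq:V2}) follows by the Cauchy--Schwarz inequality.

Our main result is the following. \emph{Under conditions (\ref{eq:V1}) and
(\ref{eq:V2}), for every $n$, $L$ and $N$ as above,}
\begin{equation}
0\le\frac{E[\psi_n]-E_0}{N}\le\frac Cn+\frac{\lambda nK\ln(M+1)}{4N}.
\label{eq:main}
\end{equation}
The last term vanishes in the thermodynamic limit. Nothing is assumed about the
phase, an excitation gap or the decay of correlations. The lower bound is the
variational principle. For the upper bound, we bound the energy by a ratio of
two classical partition functions and then estimate each of them.

We begin with the energy. As functions of $X$, both $p_s(\omega)$ and $U_s$
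solve the heat equation. For $s>0$, each $p_s(\omega)$ is either strictly
positive or identically zero, and we omit patterns of the latter kind. Thus
$D_s=\phi_s-tU_s$ satisfies
\begin{equation}
(\partial_s-\Delta)D_s=-M\sum_\omega\frac{|\nabla p_s(\omega)|^2}{p_s(\omega)}\le0 .
\label{eq:sub}
\end{equation}
Differentiating the Gaussian and using Cauchy--Schwarz gives
$|\nabla p_s|^2\le p_s/2s$. At fixed $n$, $N$ and $L$, it follows that
$|\nabla D_s|=O(s^{-1/2})$ uniformly in $X$, so $B$ is Lipschitz. Also $D_s$ is
bounded and tends to $D_0$ almost everywhere as $s\to0$.

Let $\av{\cdot}$ be the average with weight $e^B$. Integration by parts in
(\ref{eq:sub}) gives $\partial_s\av{D_s}\le-\av{\nabla B\cdot\nabla D_s}$.
Multiplying by $e^{-s/\tau}$ and integrating over $s$, we obtain
\[
\av B-\av{\phi_0-tU}\le-\tau\av{|\nabla B|^2}.
\]
Now $tE[\psi_n]=\tau\av{|\nabla B|^2}+t\av U$. By Jensen's inequality,
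\begin{equation}
tE[\psi_n]\le\av{\phi_0-B}\le\ln\!\int\! e^{\phi_0}dX-\ln\!\int\! e^{B}dX .
\label{eq:ratio}
\end{equation}

The first partition function is estimated by the method of
types~\cite{Cover}. Space can be tiled by $M$ disjoint blocks in $(\ell/a)^3$
ways, and $p_0$ is the mean of the pattern histograms $\hat p$ of these
tilings. Since $e^{MF}$ is convex, it suffices to bound the integral of
\[
e^{MF(\hat p)}=\prod_{j=1}^M\hat p(\omega_j)\,y^{-|\omega_j|}
\]
for one tiling, where $\omega_j$ is the pattern in its $j$th block. The
configurations with prescribed $\omega_1,\dots,\omega_M$ have volume
$a^{3N}T(N,m)$, where $T(N,m)$ counts the maps from $N$ atoms onto
$m=\sum_j|\omega_j|$ cells. Set $\zeta=\ln(1+y)\ge ye^{-y}$ in the generating
function $\sum_NT(N,m)\zeta^N/N!=(e^\zeta-1)^m$. This gives
\begin{equation}
a^{3N}T(N,m)\,y^{-m}\le\Omega e^{Ny},\qquad \Omega=N!\,(a^3/y)^N .
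\label{eq:count}
\end{equation}
The sum of $\prod_j\hat p(\omega_j)$ over sequences with a given histogram
$\hat p$ is a probability, hence at most one. There are at most $(M+1)^K$
histograms. Therefore
\begin{equation}
\ln\!\int\! e^{\phi_0}dX\le\ln\Omega+Ny+K\ln(M+1).
\label{eq:upper}
\end{equation}

For the second partition function, write $h$ for entropy, Shannon or
differential as appropriate. Write $I(\nu)=\int|\nabla\nu|^2/\nu$ for the
Fisher information of a probability density $\nu$. The Gibbs variational
inequality and the convexity of $F$ give
\begin{equation}
\ln\!\int\! e^BdX\ge h(\nu)+\overline{MF(\pi_s)-t\av{U_s}_\nu},
\label{eq:gibbs}
\end{equation}
where $\pi_s=\av{p_s}_\nu$. We build $\nu$ from the exact ground-state density
$\mu$, which enters only the proof. Since $U$ is bounded, $\mu$ is positive,
$C^1$, symmetric and translation invariant. We have
\begin{equation}
tE_0=\tau I(\mu)+t\av U_\mu .
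\label{eq:E0}
\end{equation}
A constant trial function gives $E_0\le CN$. With (\ref{eq:V2}), this yields
$I(\mu)\le CN$ and $\av{N_z^2}_\mu\le C$.

Divide space into $J=(L/b)^3$ \emph{boxes} of side $b=n^2$. Let $w_m$ be the
probability under $\mu$ that a box holds $m$ atoms, and let $\nu_m$ be the
conditional density of their positions. To sample $\nu$, draw the occupation
numbers $(m_c)$ of all boxes from their joint law under $\mu$. Then distribute
the labels at random, and draw the positions in each box $c$ independently from
$\nu_{m_c}$. Each single box has the same law under $\nu$ as under $\mu$.
Dropping the nonnegative entropy of $(m_c)$, we find
\begin{equation}
h(\nu)\ge\ln N!+J\sum_mw_m\,[h(\nu_m)-\ln m!].
\label{eq:hnu}
\end{equation}
The function $w_m\nu_m$ is $\binom Nm$ times the integral of $\mu$ over $N-m$
positions outside the box. Apply
$|\nabla\!\int\!\mu|^2/\!\int\!\mu\le\int|\nabla\mu|^2/\mu$ to this integral,
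and sum over $m$ and over boxes. The result is a form of the superadditivity
of Fisher information~\cite{Carlen},
\begin{equation}
J\sum_mw_mI(\nu_m)\le I(\mu).
\label{eq:fisher}
\end{equation}

Pair sums are controlled as follows. For $u\ge0$ and $\bm d\in\mathbb Z^3$, let
$u_{\bm d}$ be the supremum of $u$ on $\bm d+[-1,1]^3$, and put
$\|u\|=\sum_{\bm d}u_{\bm d}$. Since $2N_zN_{z'}\le N_z^2+N_{z'}^2$, both $\mu$
and $\nu$ satisfy
\begin{equation}
\Big\langle\sum_{i<j}u(\bm r_i-\bm r_j)\Big\rangle\le CN\|u\| .
\label{eq:pairs}
\end{equation}
Translating $u$ changes $\|u\|$ by at most a fixed factor, so
$\|u*u'\|\le C\|u\|\int u'$ for $u'\ge0$.

Pairs within one box contribute equally to $\av U_\mu$ and $\av U_\nu$. For
given $\bm d$, the unit cubes $z$ and $z+\bm d$ lie in different boxes for a
fraction at most $C|\bm d|/b$ of all $z$. The remaining pairs thus contribute
at most $CN\sum_{\bm d}|\bm d|\,|V|_{\bm d}/b\le CN/b$ in absolute value.
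Moreover, $\Gamma_{2s}*V-V\le C\int_0^s\Gamma_{2s'}*w\,ds'$ by (\ref{eq:V1}).
Hence
\begin{equation}
\av{U_s}_\nu\le\av U_\mu+CN(s+n^{-2}).
\label{eq:pot}
\end{equation}

It remains to bound $F(\pi_s)$ from below. We compare blurring with
\emph{folded} blurring, in which each displaced atom is reflected at the walls
back into its own box. Let $Q$ and $Q'$ be the mean numbers of pairs sharing a
cell after ordinary and folded blurring. In the ordinary case a given pair
shares a cell with probability at most $u(\bm r_i-\bm r_j)$. Here
$u=\Gamma_{2s}*\chi$, and $\chi$ is the indicator of $r\le\sqrt3a$. In the
folded case we sum this bound over the mirror images of $\bm r_j$. The images
of the unit cubes of a box tile space once, so the proof of (\ref{eq:pairs})
still applies. From $\|\chi\|\le C$ and $\|\Gamma_{2s}\|\le C(1+s^{-3/2})$ we
get
\begin{equation}
Q,\,Q'\le CN\theta(s),\quad \theta(s)=a^3+\min(1,a^3s^{-3/2}).
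\label{eq:Q}
\end{equation}

Folded blurring evolves $\nu_m$ into $\nu_{m,s}$ by the heat equation with
Neumann conditions. After even reflection this is a convolution on a torus, so
$I(\nu_{m,s})\le I(\nu_m)$ by convexity of $I$. De Bruijn's identity
$\partial_sh(\nu_{m,s})=I(\nu_{m,s})$ then gives
$h(\nu_{m,s})\le h(\nu_m)+sI(\nu_m)$.

To pass from positions to cells we use a logarithmic Sobolev inequality. A
positive function $\varrho$ with mean value $\varrho_*$ on a cube of side $a$,
in any dimension, satisfies
\[
\int\varrho\ln\frac{\varrho}{\varrho_*}\le
\frac{a^2}{2\pi^2}\int\frac{|\nabla\varrho|^2}{\varrho}.
\]
This is the inequality on the circle~\cite{LSI}, extended by reflection and
tensorization. Apply it to $\nu_{m,s}$ on each product of $m$ cells. The
ordered list of the cells of the $m$ atoms then has Shannon entropy at most
\[
h(\nu_m)-3m\ln a+(s+a^2)I(\nu_m).
\]
Given the cell occupations $m_k$, all $m!/\prod_km_k!$ orderings are equally
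likely. Forgetting the order therefore lowers the entropy by
$\ln m!-\av{\sum_k\ln m_k!}$, and $\ln m_k!\le\binom{m_k}2$. The entropy of $m$
itself is at most $1+\ln(1+b^3/v)$, as for any nonnegative integer variable of
mean $b^3/v$. Let $\eta$ be the entropy of the set of occupied cells of one
box after folded blurring. Combining these bounds with (\ref{eq:hnu}) and
(\ref{eq:fisher}),
\begin{equation}
\begin{split}
J\eta\le{}&h(\nu)-\ln(N!\,a^{3N})+(s+a^2)I(\mu)\\
&+Q'+CNb^{-3}\ln n .
\end{split}
\label{eq:box}
\end{equation}

Next we pass from boxes to blocks. For any $\xi>0$, a binary variable of mean
$\beta$ has entropy at most
\begin{equation}
\beta\ln(1/\xi)+\xi ,
\label{eq:binary}
\end{equation}
by the Gibbs inequality. Taking $\xi=a^3$ and summing over cells gives the
crude bound $J\eta\le CN\ln n$. Let $\pi_s'$ be the analog of $\pi_s$ for
folded blurring. The pattern in a random block is determined by its offset from
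the boxes, which takes $(b/a)^3$ values, and by the occupied cells of the
$(\ell/b+1)^3$ boxes that cover it. Subadditivity of entropy gives
\begin{align}
Mh(\pi_s')&\le3M\ln(b/a)+(1+b/\ell)^3J\eta\nonumber\\
&\le J\eta+CNn^{-3}\ln n .
\label{eq:block}
\end{align}

To remove the folding, use the same displacements in both kinds of blurring.
The one-body density of $\nu$ is uniform, so on average at most $CN\sqrt s/b$
atoms land outside their boxes. Each of them alters the status of at most two
cells. A given cell of a random block thus differs between the two patterns
with probability $\beta\le Ca^3\sqrt s/b$. The ordinary pattern is determined
by the folded one and the set of differing cells. Subadditivity and
(\ref{eq:binary}) with $\xi=a^3n^{-2}$ yield
\begin{equation}
Mh(\pi_s)\le Mh(\pi_s')+CNn^{-2}(1+\sqrt s\,\ln n).
\label{eq:unfold}
\end{equation}

Finally, $M\sum_\omega|\omega|\pi_s(\omega)$ is the mean number of occupied
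cells, which is at least $N-Q$. Hence
$MF(\pi_s)\ge-Mh(\pi_s)+(N-Q)\ln(1/y)$. Inserting (\ref{eq:Q}),
(\ref{eq:box}), (\ref{eq:block}) and (\ref{eq:unfold}), we arrive at
\begin{gather}
h(\nu)+MF(\pi_s)\ge\ln\Omega-sI(\mu)-NR(s),\label{eq:lower}\\
R(s)=C\big[n^{-2}+\big(\theta(s)+n^{-2}\sqrt s\,\big)\ln n\big].\nonumber
\end{gather}
Here $\overline{\theta(s)}\le a^3+3a^2/\tau\le4n^{-3}$ and
$\overline{\sqrt s}\le n^{-1/2}$, so $\overline{R(s)}\le Cn^{-2}$. We now
substitute (\ref{eq:upper}), (\ref{eq:gibbs}), (\ref{eq:pot}) and
(\ref{eq:lower}) into (\ref{eq:ratio}). The term $\ln\Omega$ cancels, leaving
\[
tE[\psi_n]\le\tau I(\mu)+t\av U_\mu+CNn^{-2}+K\ln(M+1).
\]
By (\ref{eq:E0}), division by $t=4/(\lambda n)$ completes the proof of
(\ref{eq:main}).

The transition is located by minimizing the Gibbs free energy, as in
Ref.~\cite{Source}. Let $e(v)$ be the thermodynamic limit of $E_0/N$. Let
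$e_n(v)$ be the lower limit of $E[\psi_n]/N$ over all sequences with
$L\to\infty$ and $L^3/N\to v$. It is lower semicontinuous, so
\[
G_n(P)=\min_{v_-\le v\le v_+}[e_n(v)+Pv]
\]
is attained at some $v_n(P)$. By (\ref{eq:main}), $e\le e_n\le e+\delta$ with
$\delta=C/n$. Thus $G_n$ is within $\delta$ of the same minimum for $e$ at
every pressure.

Suppose that the Hamiltonian has a first-order transition at $P_c$. This means
that $e(v)+P_cv$ is minimal exactly on an interval
$[v_s,v_l]\subset(v_-,v_+)$ with $v_s<v_l$. For $v_*=v_s$ or $v_l$,
\begin{align*}
e(v_n)+Pv_n&\le e(v_*)+Pv_*+\delta,\\
e(v_n)+P_cv_n&\ge e(v_*)+P_cv_* .
\end{align*}
Subtraction gives $(P-P_c)(v_n-v_*)\le\delta$, that is,
\begin{equation}
\begin{aligned}
v_n(P)&\le v_s+\delta/(P-P_c)&&\text{for }P>P_c,\\
v_n(P)&\ge v_l-\delta/(P_c-P)&&\text{for }P<P_c.
\end{aligned}
\label{eq:volumes}
\end{equation}
Define the variational transition pressure $P_n$ as the pressure at which the
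nonincreasing function $v_n(P)$ passes $(v_s+v_l)/2$. Then
\begin{equation}
|P_n-P_c|\le\frac{2C}{n\,(v_l-v_s)} .
\label{eq:Pc}
\end{equation}
As $n\to\infty$ at fixed $P$, every limit point of $v_n(P)$ minimizes the
convex function $e(v)+Pv$. Letting $P$ then approach $P_c$ from above and below
recovers $v_s$ and $v_l$, and with them the energy jump $P_c(v_l-v_s)$.

The local structure of each phase is recovered as well. Let $O(X)$ be an
extensive observable, such as a bounded bond-order parameter summed over atoms.
Suppose that the ground-state energy per atom $e(v,\kappa)$ of
$\hat H+\kappa O$ exists and is differentiable at $\kappa=0$. The variational
principle gives $e(v,\kappa)\le e(v)+\delta+\kappa o$ for every thermodynamic
limit point $o$ of $\av O/N$ in $\psi_n$. Taking $\kappa=\pm\sqrt\delta$ shows
that $o$ tends to the exact value $\partial_\kappa e(v,0)$ as $n\to\infty$.
Compression alone thus turns the local order of $\psi_n$ from that of the
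liquid into that of the crystal selected by the Hamiltonian.

The last term of (\ref{eq:main}) is the price of having no adjustable
parameters. It disappears if $F$ is replaced by a linear function with
optimized coefficients, a device also used in data
compression~\cite{Montanari}. The wavefunction then becomes a product over
sites, like that of Ref.~\cite{Cazorla}:
\begin{equation}
\psi_{s,c}=\prod_{i<j}f_s(\bm r_i-\bm r_j)\,
\prod_k\exp\Big(\sum_Ac_A\,e^{-S_{k,A}(s)}\Big),
\label{eq:local}
\end{equation}
with $\ln f_s=-(2/\lambda)\int_0^s\Gamma_{2s'}*V\,ds'$. The number of its
parameters, $K+1$, does not grow with $N$. \emph{Under the same conditions as
before, for every admissible $N$ and $L$,}
\begin{equation}
\inf_{0<s\le\tau,\;c}E[\psi_{s,c}]\le E_0+CN/n .
\label{eq:second}
\end{equation}

To prove this, use (\ref{eq:p}) to choose $c_A$, independent of $s$, so that
$B_s=2\ln\psi_{s,c}$ is
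\[
B_s=M\sum_\omega p_s(\omega)\ln\frac{\pi_\tau(\omega)}{y^{|\omega|}}
-\frac4\lambda\int_0^sU_{s'}\,ds' .
\]
Then $\partial_sB_s=\Delta B_s-4U/\lambda$. For $Z_s=\int e^{B_s}dX$,
integration by parts gives $\partial_s\ln Z_s=-4E[\psi_{s,c}]/\lambda$. The
mean of the energy over $0<s<\tau$ is therefore $t^{-1}\ln(Z_0/Z_\tau)$. The
argument for (\ref{eq:upper}) now involves the single distribution $\pi_\tau$
in place of all histograms, so $\ln Z_0\le\ln\Omega+Ny$. The Gibbs inequality,
together with (\ref{eq:pot}), (\ref{eq:lower}) and $R(\tau)\le Cn^{-2}$, gives
$\ln Z_\tau\ge\ln\Omega-tE_0-CNn^{-2}$. This proves (\ref{eq:second}).
Equations~(\ref{eq:volumes}) and (\ref{eq:Pc}) hold for this family too.

These results have definite limits. We ran no simulation and report no new
numerical value of the freezing pressure. The steep core of the helium
potential makes $C$ large, and $K=2^{n^{21}}$ is enormous. The number $K$
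multiplies the $O(N^2)$ cost, and (\ref{eq:main}) is informative only for
$N\gg K$. The functions (\ref{eq:psi}) and (\ref{eq:local}) are therefore not
practical substitutes for those of Refs.~\cite{Ruggeri,Linteau}. The energy
bounds require only (\ref{eq:V1}) and (\ref{eq:V2}), whereas (\ref{eq:Pc})
locates a transition whose existence is known from experiment and projector
calculations. We have not proved long-range crystalline order, or a strict
discontinuity of the density, at finite $n$.

In summary, a closed-form pair factor multiplied by a universal symmetric
function of site sums gives the ground-state energy per atom of bulk helium to
within $C/n$ throughout any fixed range of densities. For large $n$ it lies
below every trial state with a nonzero energy error per atom, symmetric or not.
Its freezing pressure converges to the exact one at the same rate, with no
crystal lattice supplied and no parameter changed between the phases.

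\end{document}
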